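\documentclass[oneside,12pt]{amsart}
\usepackage{amsfonts,amssymb}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\def\RR{{\mathbb R}}
\def\cB{\mathcal{B}}
\def\cF{\mathcal{F}}
\def\cG{\mathcal{G}}
\def\cP{\mathcal{P}}
\def\P{{\mathsf P}}
\def\E{{\mathsf E}}
\def\eps{\epsilon}
\def\p{\varphi}

\begin{document}
\title{The interface flow on $\RR$: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Abstract}
Le Jan and Raimond proved that the equation
$$dX_t=1_{\{X_t>0\}}W^+(dt)+1_{\{X_t<0\}}W^-(dt),$$
driven by two independent white noises, has exactly one solution among
stochastic flows of kernels, and that this solution is a coalescing flow of
mappings determined by the noises. We deduce the whole theorem from It\^o's
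formula and two explicit inequalities for the generator of the two-point
motion. No local time, reflected Brownian motion, time change or chaos
expansion is used.

\section{Introduction}
This note gives a short proof of the main theorem of \cite{LJR14}, which
belongs to the theory of stochastic flows developed in \cite{LJR04}. Particles
on the line follow a noise $W^+$ when they are to the right of the origin, and
an independent noise $W^-$ when they are to the left. The theorem says that the
two noises determine the motion, that a point mass cannot split at the
interface, and that any two particles meet in finite time.

In \cite{LJR14}, the two-point motion is time changed into an obliquely
reflected Brownian motion in a quadrant. Both uniqueness and coalescence come
from estimates on its boundary local time. Pathwise uniqueness for one particle
is also a case of Prokaj's theorem on the perturbed Tanaka equation
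\cite{Prokaj}. It was given a short proof by Fernholz, Ichiba, Karatzas and
Prokaj \cite{FIKP} (see also \cite{BBO}), using Le Gall's method \cite{LeGall}:
for two solutions $X$ and $Y$, one mollifies the coefficient, bounds
$\int d\langle X-Y\rangle/|X-Y|$ by local times of the processes $(1-u)X+uY$,
and infers that $X-Y$ has no local time at $0$. Hajri and Raimond \cite{HR}
use this argument in their extension of the theorem to graphs. Further steps
are needed there: the flow is built from its $n$-point motions, flows of
kernels are excluded by filtering and by the uniqueness of Wiener solutions
(for which see also \cite{Hajri}), and coalescence is obtained from reflected
Brownian motion in a quadrant. The same process is studied in \cite{CHK}, for
correlated noises.

We work directly with the pair $(X,Y)$. It slides parallel to the diagonal when
$XY>0$, and it is a planar Brownian motion when $XY<0$. Its Euclidean norm is
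thus a submartingale, which has the drift $1/(2\sqrt{X^2+Y^2})$ of a Bessel
process whenever $X-Y$ moves. At these times the drift is at least
$1/(2|X-Y|)$, and this is the bound Le Gall's method asks for. With a
logarithmic test function in the manner of Yamada and Watanabe \cite{YW}, the
observation becomes a pointwise inequality, \eqref{ineq1} below. In that form
it applies to kernels as well as to paths, and yields an $L^1$ contraction
from which the flow, its uniqueness and its Wiener property all follow. A
second inequality, \eqref{ineq2}, provides a function of $(X,Y)$ which is a
positive supermartingale until the particles meet, and which is large when
$|X|$ is large. Since a Brownian motion is unbounded, they have to meet.

We have not found these two inequalities in earlier work. Besides It\^o
calculus, the only result we rely on is the Yamada--Watanabe theorem that weak
existence and pathwise uniqueness imply strong existence. The two other flows
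of \cite{LJR14} are not discussed here.

\section{Notation, definitions and results.}
\subsection{Notation}
\begin{itemize}
\item $\cP(\RR)$ is the set of probability measures on $\RR$, with the narrow
topology, and $\mu f=\int f\,d\mu$.
\item $C_0(\RR)$ is the set of continuous functions vanishing at infinity, and
$C^2_0(\RR)$ the set of $f$ such that $f$, $f'$ and $f''$ are in $C_0(\RR)$.
\item A kernel is a measurable map $K:\RR\to\cP(\RR)$, and $Kf(x)=K(x)f$.
Kernels are composed by $(K_1K_2)f=K_1(K_2f)$. The set of kernels carries the
$\sigma$-field generated by the maps $K\mapsto\mu K=\int K(x)\mu(dx)$, for
$\mu\in\cP(\RR)$.
\item $e_+=1_{]0,\infty[}$, $e_-=1_{]-\infty,0[}$ and
$$C_\pm(x,y)=e_+(x)e_+(y)+e_-(x)e_-(y)=1_{\{xy>0\}}.$$
\item For a random family $Z=(Z_{s,t})_{s\le t}$, $\cF^Z_{s,t}$ is the
completed $\sigma$-field generated by the $Z_{u,v}$ with $s\le u\le v\le t$.
\end{itemize}

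\subsection{Definitions: stochastic flows}
We use the notions of \cite{LJR04,LJR14}.

\begin{definition}\label{defsfk}
A stochastic flow of kernels (SFK) is a family $(K_{s,t})_{s\le t}$ of
measurable maps from $\Omega\times\RR$ to $\cP(\RR)$, with
$K_{s,s}(x)=\delta_x$, such that:
\begin{enumerate}
\item[(a)] the law of $K_{s,t}$ depends only on $t-s$, and kernels attached to
non-overlapping time intervals are independent;
\item[(b)] for $s\le t\le u$ and $x\in\RR$, a.s.\
$K_{s,u}(x)=K_{s,t}K_{t,u}(x)$;
\item[(c)] for $f\in C_0(\RR)$, $s\le t$ and $x\in\RR$,
\begin{gather*}
\lim_{(u,v)\to(s,t)}\,\sup_{y\in\RR}\E[(K_{u,v}f(y)-K_{s,t}f(y))^2]=0,\\
\lim_{y\to x}\E[(K_{s,t}f(y)-K_{s,t}f(x))^2]=0,\qquad
\lim_{|y|\to\infty}\E[(K_{s,t}f(y))^2]=0.
\end{gather*}
\end{enumerate}
A stochastic flow of mappings (SFM) is a family $(\p_{s,t})_{s\le t}$ of
measurable maps from $\Omega\times\RR$ to $\RR$ such that $\delta_\p$ is a SFK.
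It is coalescing if, for all $x$ and $y$,
$\inf\{t>0;\ \p_{0,t}(x)=\p_{0,t}(y)\}<\infty$ a.s.
\end{definition}

\subsection{Definition: the $(\frac12\Delta,C_\pm)$-SDE}
A white noise of covariance $C_\pm$ has the form $W=e_+W^++e_-W^-$, where
$W^+_{s,t}$ and $W^-_{s,t}$ are the increments of two independent Brownian
motions indexed by $\RR$. We identify $W$ with $(W^+,W^-)$.

Given such a noise and a SFK $K$, the pair $(K,W)$ solves the
$(\frac12\Delta,C_\pm)$-SDE if, for all $s\le t$, $x\in\RR$ and
$f\in C^2_0(\RR)$, we have $\cF^W_{s,t}\subset\cF^K_{s,t}$ and a.s.
\begin{equation}\label{sdeK}
K_{s,t}f(x)=f(x)+\sum_{i=\pm}\int_s^tK_{s,u}(e_if')(x)W^i(du)
+\frac12\int_s^tK_{s,u}f''(x)\,du.
\end{equation}
The integrals make sense: by (a) and (b), $W_{s,s+\cdot}$ is a planar Brownian
motion in the filtration $(\cF^K_{s,s+r})_{r\ge0}$, and by (c),
$K_{s,s+\cdot}(x)$ has a progressive version, which is the one used. The
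solution is a Wiener solution if $\cF^K_{s,t}=\cF^W_{s,t}$ for all $s\le t$.

\subsection{Statement of the main Theorem}
\begin{theorem}[Le Jan and Raimond \cite{LJR14}]\label{main}
The $(\frac12\Delta,C_\pm)$-SDE has one and only one solution $(K,W)$. It is a
Wiener solution, and $K=\delta_\p$ for a coalescing SFM $\p$.
\end{theorem}

Uniqueness is proved both in law and pathwise: $\p$ is a fixed measurable
function of $W$, and every solution satisfies
$K_{s,t}(x)=\delta_{\p_{s,t}(x)}$ a.s., for all $s\le t$ and $x\in\RR$.

\section{General results.}
In this section, $B=(B^+,B^-)$ is a planar Brownian motion in a filtration
$(\cG_t)_{t\ge0}$, and $\xi$ and $\eta$ belong to $L^2(\cG_0)$. A
\emph{measure solution} started at $\xi$ is a progressive $\cP(\RR)$-valued
process $\mu$ such that for all $t\ge0$ and $f\in C^2_0(\RR)$, a.s.
$$\mu_tf=f(\xi)+\sum_{i=\pm}\int_0^t\mu_s(e_if')\,dB^i_s
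+\frac12\int_0^t\mu_sf''\,ds.$$
Let $\mu$ and $\nu$ be measure solutions started at $\xi$ and at $\eta$, and
let $m_t$ be the probability measure $\E[\mu_t\otimes\nu_t]$ on $\RR^2$.

\subsection{The two-point generator.}
Set $A=\frac12\Delta+C_\pm\,\partial_x\partial_y$, that is
$$A=\tfrac12(\partial_x+\partial_y)^2\ \hbox{ on }\{xy>0\},\qquad
A=\tfrac12\Delta\ \hbox{ on }\{xy\le0\}.$$
The following lemma is the usual computation of a two-point generator, as in
\cite{LJR14}.

\begin{lemma}\label{forward}
If $h\in C^2(\RR^2)$ is nonnegative and has bounded second derivatives, then
\begin{equation}\label{eqforward}
m_th=m_0h+\int_0^tm_s(Ah)\,ds<\infty.
\end{equation}
\end{lemma}

\begin{proof}
For $f$ and $g$ in $C^2_0(\RR)$,
$$d\langle\mu f,\nu g\rangle_s=\sum_{i=\pm}\mu_s(e_if')\,\nu_s(e_ig')\,ds
=(\mu_s\otimes\nu_s)\big(C_\pm\,f'\otimes g'\big)\,ds,$$
so It\^o's formula for a product gives \eqref{eqforward} for $f\otimes g$.

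Let $\chi$ be a smooth even function with compact support, equal to $1$ near
$0$ and nonincreasing on $\RR^+$. Set $\chi_n(x,y)=\chi(x/n)\chi(y/n)$. By
linearity, \eqref{eqforward} holds for $\chi_np$ when $p$ is a polynomial. It
then holds for $\chi_nh$, since polynomials are dense in the $C^2$ functions on
a square. As $n\to\infty$, $\chi_nh$ increases to $h$. Moreover $A(\chi_nh)$
converges boundedly to $Ah$, because $h=O(n^2)$ and $\nabla h=O(n)$ on the
support of $\chi_n$. We conclude by monotone and dominated convergence.
\end{proof}

\subsection{A contraction property.}
\begin{proposition}\label{contraction}
For all $t\ge0$,
$$\E\iint|x-y|\,\mu_t(dx)\,\nu_t(dy)\le\E|\xi-\eta|.$$
\end{proposition}

\begin{proof}
Write $\rho=|x-y|$ and, for $0<\eps<1$, set
$$H=\int_0^\rho\log\Big(1+\frac r\eps\Big)dr,\qquad
R=\sqrt{x^2+y^2+\eps^2}.$$
Note that $H$ is a $C^2$ function of $x-y$, with second derivative
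$1/(\rho+\eps)$. We claim that on the whole plane
\begin{equation}\label{ineq1}
AH\le2AR.
\end{equation}
On $\{xy>0\}$, we have $AH=0$, and $AR\ge0$ since $R$ is convex. On
$\{xy\le0\}$, we have $\rho=|x|+|y|$ and
$$AH=\frac1{|x|+|y|+\eps}\le\frac1R\le\frac1R+\frac{\eps^2}{R^3}
=\Delta R=2AR.$$

Apply Lemma \ref{forward} to $H$, $R$ and $R^2$. Since $A(R^2)=2$, we get
$$m_tH-m_0H\le2m_tR\le2\sqrt{m_t(R^2)}\le c,$$
where $c=2\sqrt{\E[\xi^2+\eta^2]+1+2t}$. On the other hand,
$$H-\rho\log(1/\eps)=\int_0^\rho\log(\eps+r)\,dr$$
lies between $-1$ and $\rho^2$, since $\log r\le\log(\eps+r)\le r$. Hence
$$(m_t\rho-m_0\rho)\log(1/\eps)\le c+1+m_0(\rho^2).$$
The right-hand side is finite and does not depend on $\eps$. Letting
$\eps\to0$ gives $m_t\rho\le m_0\rho$.
\end{proof}

\section{Proof of Theorem \ref{main}.}
\subsection{The SDE $dX_t=1_{\{X_t>0\}}dB^+_t+1_{\{X_t\le0\}}dB^-_t$.}
\label{secsde}
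With $B$, $(\cG_t)$ and $\xi$ as above, consider
\begin{equation}\label{sde}
X_t=\xi+\int_0^t1_{\{X_s>0\}}dB^+_s+\int_0^t1_{\{X_s\le0\}}dB^-_s.
\end{equation}
By L\'evy's theorem, a solution $X$ is a Brownian motion started at $\xi$. It
spends no time at $0$, so $1_{\{X_s\le0\}}$ can be replaced by $e_-(X_s)$, and
It\^o's formula shows that $\delta_X$ is a measure solution. Let $Y$ be another
solution, started at $\eta$. Proposition \ref{contraction} and Doob's
inequality for the martingale $X-Y$ give, for all $t\ge0$ and $a>0$,
\begin{equation}\label{L1}
\E|X_t-Y_t|\le\E|\xi-\eta|,\qquad
\P\Big(\sup_{s\ge0}|X_s-Y_s|>a\Big)\le\frac{\E|\xi-\eta|}{a}.
\end{equation}
In particular, pathwise uniqueness holds.

A weak solution started at $x\in\RR$ is obtained as in \cite{LJR14}. Take
independent Brownian motions $X$ and $X'$ with $X_0=x$, and set
$$dB^+=1_{\{X>0\}}dX+1_{\{X\le0\}}dX',\qquad
dB^-=1_{\{X\le0\}}dX+1_{\{X>0\}}dX'.$$
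Then $B$ is a planar Brownian motion by L\'evy's theorem, and \eqref{sde}
holds.

The Yamada--Watanabe theorem (\cite{YW}, or Corollary 3.23 in Chapter 5 of
\cite{KS}) therefore applies. It provides, for each $x$, a Borel map
$F_x:C(\RR^+,\RR^2)\to C(\RR^+,\RR)$ such that, for every planar Brownian
motion $B$, the process $F_x(B)$ is adapted to the completed filtration of $B$
and solves \eqref{sde} with $\xi=x$.

To get a version which is measurable in $x$, let
$[x]_n=4^{-n}\lfloor4^nx\rfloor$ and set
$$\Phi_t(x,w)=\lim_{n\to\infty}F_{[x]_n}(w)(t)$$
if $t>0$ and the limit exists in $\RR$, and $\Phi_t(x,w)=x$ otherwise.

\begin{lemma}\label{rep}
If $X$ solves \eqref{sde}, then a.s.\ $X_t=\Phi_t(\xi,B)$ for all $t\ge0$. In
particular, $\Phi(x,B)$ is the solution started at $x$.
\end{lemma}

\begin{proof}
The variable $[\xi]_n$ is $\cG_0$-measurable and takes countably many values,
so $X^n=F_{[\xi]_n}(B)$ is a solution started at $[\xi]_n$. By \eqref{L1},
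$\P(\sup_t|X^n_t-X_t|>2^{-n})\le2^{-n}$, and the Borel--Cantelli lemma applies.
\end{proof}

\subsection{Construction of the flow.}
Given a white noise $W$ of covariance $C_\pm$, define
\begin{equation}\label{defphi}
\p_{s,t}(x)=\Phi_{t-s}(x,W_{s,s+\cdot}).
\end{equation}

\begin{proposition}\label{existence}
The family $\p$ is a SFM, and $(\delta_\p,W)$ is a Wiener solution of the
$(\frac12\Delta,C_\pm)$-SDE.
\end{proposition}

\begin{proof}
Only countably many maps $F_x$ enter the definition of $\Phi$, so $\p_{s,t}$ is
$\cF^W_{s,t}\otimes\cB(\RR)$-measurable. Together with \eqref{defphi}, this
gives (a) and $\cF^{\delta_\p}_{s,t}\subset\cF^W_{s,t}$.

Let $s\le u\le v$. In the filtration $(\cF^W_{s,u+r})_{r\ge0}$, the process
$\p_{s,u+\cdot}(x)$ solves \eqref{sde} with $B=W_{u,u+\cdot}$ and
$\xi=\p_{s,u}(x)$. Lemma \ref{rep} gives
$\p_{s,v}(x)=\p_{u,v}(\p_{s,u}(x))$ a.s., which is (b). Comparing the same
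process with $\p_{u,u+\cdot}(y)$ by \eqref{L1}, we get for all $t\ge s$
\begin{align*}
\E|\p_{s,t}(x)-\p_{u,v}(y)|
&\le\E|\p_{s,t}(x)-\p_{s,v}(x)|+\E|\p_{s,u}(x)-y|\\
&\le\sqrt{|v-t|}+\sqrt{|u-s|}+|x-y|.
\end{align*}
By symmetry the final bound also holds when $u\le s$. The first two limits in
(c) follow, since $f\in C_0(\RR)$ is bounded and uniformly continuous. The
third holds because $\p_{s,t}(y)$ is Gaussian with mean $y$ and variance $t-s$.

We saw in Section \ref{secsde} that $\delta_{\p_{s,s+\cdot}(x)}$ is a measure
solution, which is \eqref{sdeK}. Finally, as in \cite{LJR14}, the noises are
recovered from distant particles:
$$\E\big[(\p_{s,t}(x)-x-W^\pm_{s,t})^2\big]
=2\int_s^t\P\big(\pm\p_{s,u}(x)<0\big)\,du$$
tends to $0$ as $x\to\pm\infty$. Thus
$\cF^W_{s,t}\subset\cF^{\delta_\p}_{s,t}$.
\end{proof}

\subsection{Coalescence.}
\begin{proposition}\label{coalescence}
The SFM $\p$ is coalescing.
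\end{proposition}

\begin{proof}
With $\rho=|x-y|$ again, set
$$Q=x^2+xy+y^2,\qquad V=Q^{1/4}+6\rho^{1/2}.$$
Since $4Q=\rho^2+3(x+y)^2=3x^2+(x+2y)^2$, we have $Q\ge\rho^2/4$ and
$V\ge\frac12\sqrt{|x|}$. The function $V$ is smooth off the diagonal, and we
claim that
\begin{equation}\label{ineq2}
AV\le0\quad\hbox{ on }\{x\ne y\}.
\end{equation}
On $\{xy>0\}$, we have $Q\le(x+y)^2$ and
$$2AV=(\partial_x+\partial_y)^2Q^{1/4}
=\tfrac3{16}\,Q^{-7/4}\big(8Q-9(x+y)^2\big)\le0.$$
On $\{xy\le0\}$, using $\Delta Q=4$ and $Q\ge\rho^2/4$,
$$2AV=Q^{-3/4}-\tfrac3{16}\,Q^{-7/4}|\nabla Q|^2-3\rho^{-3/2}
\le(2\sqrt2-3)\,\rho^{-3/2}\le0.$$

Fix $x\neq y$, let $X=\p_{0,\cdot}(x)$ and $Y=\p_{0,\cdot}(y)$, and let $T$ be
their first meeting time. The stopping times
$T_n=\inf\{t\ge0;\ |X_t-Y_t|\le1/n\}$ increase to $T$. The processes $X$ and
$Y$ are Brownian motions with $d\langle X,Y\rangle_t=C_\pm(X_t,Y_t)\,dt$. By
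It\^o's formula and \eqref{ineq2}, $V(X_{t\wedge T_n},Y_{t\wedge T_n})$ is a
nonnegative local supermartingale, hence a supermartingale. Applying the
maximal inequality and letting $n\to\infty$, we get for all $a>0$
$$\P\Big(\sup_{t<T}|X_t|>a\Big)\le\frac{2V(x,y)}{\sqrt a}.$$
So $X$ is a.s.\ bounded on $[0,T[$. Being a Brownian motion, it is a.s.\
unbounded on $[0,\infty[$. Therefore $T<\infty$ a.s.
\end{proof}

The particles stay together after $T$: the process equal to $Y$ before $T$ and
to $X$ after $T$ is a solution started at $y$, so it coincides with $Y$.

\subsection{Uniqueness.}
Let $(K,W)$ be any solution of the $(\frac12\Delta,C_\pm)$-SDE, and define $\p$
from $W$ by \eqref{defphi}. Fix $s$ and $x$. In the filtration
$(\cF^K_{s,s+r})_{r\ge0}$, both $K_{s,s+\cdot}(x)$ and
$\delta_{\p_{s,s+\cdot}(x)}$ are measure solutions started at $x$ and driven by
$W_{s,s+\cdot}$. By Proposition \ref{contraction}, for all $t\ge s$,
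$$\E\int|y-\p_{s,t}(x)|\,K_{s,t}(x,dy)=0,$$
that is, $K_{s,t}(x)=\delta_{\p_{s,t}(x)}$ a.s. By Fubini's theorem,
$\mu K_{s,t}=\mu\delta_{\p_{s,t}}$ a.s.\ for each $\mu\in\cP(\RR)$. Thus $K$
and $\delta_\p$ generate the same completed $\sigma$-fields, and $(K,W)$ has
the law of $(\delta_\p,W)$, which is determined by \eqref{defphi}. With
Propositions \ref{existence} and \ref{coalescence}, Theorem \ref{main} is
proved. \qed

\end{document}
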